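# All consistent interactions of $p$-form gauge fields, to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all local Poincaré-invariant interactions of a finite system of massless and topologically massive $p$-form gauge fields ($1\le p\le n-2$) and scalars in dimension $n\ge4$. Interactions are formal series in the fields, with no bound on the number of derivatives. Every such theory is equivalent to a polynomial, metric-independent action of AKSZ type plus an arbitrary gauge-invariant potential. The polynomial data obey finitely many quadratic equations, and there are no other obstructions.

## 1. The problem and previous results

On Minkowski space of dimension $n\ge4$, consider

$$L=-\tfrac12\langle da,*da\rangle+\tfrac12M(a,da)-\tfrac12\langle d\phi,*d\phi\rangle-\tfrac12\langle\phi,*\mu^2\phi\rangle. \tag{1}$$

Here $a$ is a finite collection of real forms of degrees between $1$ and $n-2$, and $\phi$ is a possibly empty collection of scalars. The internal inner products are positive definite. The topological mass matrix $M$ is any constant pairing of $p$-forms with $(n-1-p)$-forms for which $\int M(a,da')$ is symmetric.

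The *order* of an expression is its polynomial degree in the fields, ghosts and antifields. Following [2], a *deformation* of (1) is a solution

$$S=S_2+S_3+S_4+\cdots,\qquad (S,S)=0,$$

of the Batalin–Vilkovisky (BV) master equation, where $S_2$ is the BV action of (1). Each $S_N$ has order $N$ and ghost number zero. It is the integral of a constant-coefficient polynomial in finitely many derivatives, whose number may grow with $N$. It is invariant under the connected Lorentz group, acting on spacetime indices only.

Two deformations are *equivalent* if they are related by formal local canonical transformations and by adding or eliminating generalized auxiliary fields [3]. The problem is to find all deformations.

**Previous results.**

- For vector fields, consistency forces the Yang–Mills Lie algebra structure [4]. For four-dimensional vector–scalar models, [5] describes the first-order deformations in terms of global symmetries and derives quadratic constraints on them.
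- Henneaux and Knaepen [6] classified the *first-order* vertices of massless $p$-forms. With 1-forms present, their list involves undetermined conserved currents. They treated higher orders for the basic vertex types with two form degrees, and noted that combining vertices imposes further constraints.
- The characteristic cohomology of massless $p$-forms was computed in degrees below $n-1$ in [7], which left degree $n-1$ open. That degree was settled for the four-dimensional Maxwell field in [8].
- Anco [1] obtained all-order results for 1-forms and 2-forms with topological mass in $n=4$. He assumed that the deformation is built from $d$, $*$ and wedge products, with at most two derivatives in the field equations and one in the gauge transformations. A no-go theorem for power-counting renormalizable nonabelian topological mass generation is proved in [9].
- Large families of interacting theories have been *constructed* from AKSZ models [10] in [11, 12]. These constructions were not shown to be exhaustive.

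**What is new.** Theorem 1 gives all deformations of (1), to all orders, without any assumption on the number of derivatives or the shape of the vertices. Section 7 deduces four consequences:

- The Noether procedure has no obstructions beyond order $n+1$.
- A single Poisson-bracket equation decides which Henneaux–Knaepen vertices extend to all orders.
- The problem of [1] has an explicit solution without the restrictions imposed there.
- Topological mass generation always reduces locally to a theory of Proca type.

The main tool is a determination of the Lorentz-invariant conservation laws, including degree $n-1$ (Theorem 4). The results are classical, local and formal. We do not claim that the normal form is unique.

**Conventions.** *Degree* means form degree plus ghost number, and all polynomial algebras are graded commutative. Signs written $\pm$ depend only on degrees and conventions, and no argument depends on them. Lorentz representations are locally finite, so taking invariants commutes with cohomology.

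We use the algebraic Poincaré lemma and its standard consequence [3]: in positive order, integrating the $n$-form component identifies $H^{n+g}(s+d)$ on local forms with $H^g(s)$ on local functionals. Here $s=(S_2,\cdot)$.

## 2. The normal form

### 2.1 First-order form of the free theory

Split the space of fields $a$ into $\ker M$ and its orthogonal complement. On the complement, replace the Maxwell term by $M(\psi,da)+\frac12g(\psi,*\psi)$, where $\psi$ is auxiliary and $g$ is definite in each degree. With $y=a+\psi$, this sector becomes

$$\tfrac12M(y,dy)-\tfrac12M(\psi,d\psi)+\tfrac12g(\psi,*\psi).$$

The massive forms $\psi$ have no gauge symmetry. They satisfy the first-order Proca equations $*\psi=T\,d\psi$, with $T$ constant and invertible. Hence $d{*\psi}=0$, and $\Box$ acts on them by an invertible constant matrix.

From now on $\psi$ denotes all the *matter*, meaning these massive forms together with the scalars. Write its Lagrangian as $\frac12\langle\psi,E\psi\rangle$. The equations $E\psi=0$ do not constrain the value of $\psi$ at a point.

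We describe the remaining fields as follows.

| Sector | Variables (degrees) | Lagrangian |
|---|---|---|
| Massless $p$-form with $p+1>n/2$ (type I) | $q\ (n-p-1)$, $\lambda\ (p)$ | $\lambda\,dq-\frac12q{*q}$ |
| Massless $p$-form with $p+1\le n/2$ (type II) | $q\ (p+1)$, $\lambda\ (n-p-2)$, $A\ (p)$, $B\ (n-p-1)$ | $\lambda\,dq+B(dA-q)-\frac12q{*q}$ |
| Topological | $y$ | $\frac12M(y,dy)$ |

Thus the *flux* $q$ is the field strength or its dual, whichever has lower degree. Put

$$m=(A,B,y),\qquad u=(\lambda,m),\qquad z=(q,u).$$

All these variables have positive degree, and $|q|\le n/2$.

The terms containing $d$ have the form $\frac12\omega(z,dz)$. The constant form $\omega$ gives $\mathcal P=\mathbb R[z]$ a Poisson bracket of degree $1-n$. The terms $Bq$ define a quadratic element $H_2\in\mathcal P$ of degree $n$. The derivation $Q_0=\{H_2,\cdot\}$ acts by $Q_0A=q$ and $Q_0\lambda=\pm B$ in type II, and kills the other generators.

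The BV fields are $\psi$, its antifield $\psi^*$, and superfields $\tilde z$. A superfield is a sum of forms whose components all have total degree $|z|$:

- $\tilde m$ has components of every form degree;
- $\tilde q$ has components of form degree $\ge|q|$;
- $\tilde\lambda$ has components of form degree $\le n-|q|$.

In particular, the fluxes have no ghosts. We write $\tilde f=f(\tilde z)$ for $f\in\mathcal P$, and use $z$ also for the ghost-number-zero component of $\tilde z$. The free BV action is

$$\int\Big(\tfrac12\omega(\tilde z,d\tilde z)+\tilde H_2+U_2\Big),\qquad U_2=-\tfrac12\langle q,*q\rangle+\tfrac12\langle\psi,E\psi\rangle. \tag{2}$$

This is equivalent to the BV action of (1). In type I, eliminate $q$. In type II, the canonical transformation generated by $\pm\int\tilde\lambda\,d\tilde A$ turns the action into

$$\int\Big(\tilde B\,(d\tilde A)_{\le p}-\tilde B\tilde q-\tfrac12(q+dA)*(q+dA)\Big),$$

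where the subscript restricts the form degree. Now $\tilde q$ and the components of $\tilde B$ of form degree $\le n-p-1$ are generalized auxiliary fields. Eliminating them leaves the Maxwell BV action.

Auxiliary fields can be added to any deformation, and eliminated from one by formal iteration. We may therefore take (2) as $S_2$.

### 2.2 The theorem

Let $\mathfrak k_q$ be the Lie algebra of degree-preserving skew matrices acting on the fluxes. Let $\mathfrak k_\psi$ be the Lie algebra of constant internal symmetries of the matter action. The sum $\mathfrak k=\mathfrak k_q\oplus\mathfrak k_\psi$ is the Lie algebra of a compact group acting on $(q,\psi)$.

Write $K^i$ for the fluxes of degree one and $\alpha^a$ for the variables $m$ of degree one. Consider pairs

$$H=H_2+(\text{terms of order}\ge3)\in\mathcal P,\qquad \mathcal A=\alpha^a\rho_a+K^i\sigma_i,$$

where $H$ has degree $n$ and $\rho_a,\sigma_i\in\mathfrak k$. Put $Q=\{H,\cdot\}$ and $\mathcal F=Q\mathcal A+\mathcal A^2$. Call the pair *admissible* if:

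- **(A0)** $Qq=v(q)-\mathcal Aq$, where $v$ is a polynomial in the fluxes alone;
- **(A1)** $\{H,H\}$ is a polynomial in the fluxes alone;
- **(A2)** $\mathcal F$ is a polynomial in the fluxes alone.

These are finitely many linear and quadratic equations in finitely many constants. By (A2), the $\rho_a$ span a subalgebra $\mathfrak g\subset\mathfrak k$.

A *potential* is a series $U=U_2+U_3+\cdots$ of Lorentz-invariant $n$-forms, each polynomial in $q$, $\psi$ and their derivatives. Let $U^\nabla$ be obtained by replacing derivatives with symmetrized products of $\nabla=\partial+\mathcal A$. Let $C$ be the 0-form component of $\tilde{\mathcal A}$. Define

$$S[H,\mathcal A,U]=\int\Big(\tfrac12\omega(\tilde z,d\tilde z)+\tilde H\Big)+\int U^\nabla\pm\int\langle\psi^*,C\psi\rangle, \tag{3}$$

with the last sign chosen so that $\psi$ transforms by $-C\psi$. Combining an AKSZ action with ghostless fields and a metric term is an idea found in [11, 12].

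**Theorem 1.** *If $(H,\mathcal A)$ is admissible and $U$ is $\mathfrak g$-invariant, then (3) is a deformation of (1). Conversely, every deformation of (1) is equivalent to one of this form.*

The potential contains no antifields. So in these variables the entire gauge structure of any consistent theory is polynomial and independent of the metric.

## 3. The normal forms are consistent

Regard the last two terms of (3) as a functional of an independent superfield $\tilde{\mathcal A}$, and let $\mathbf J$ be its variational derivative with respect to $\tilde{\mathcal A}$. The lowest-order part of $\mathbf J$ is quadratic:

$$\tilde J_\kappa=J_\kappa\pm\langle\psi^*,\kappa\psi\rangle .$$

Here $J_\kappa$ is the Noether current of the $\mathfrak k_\psi$-component of $\kappa$. In the free theory, $(s+d)\tilde J_\kappa=0$.

**Lemma 2.** *Assume only (A0). Then $S=S[H,\mathcal A,U]$ satisfies*

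$$\tfrac12(S,S)=\pm\tfrac12\int\widetilde{\{H,H\}}\pm\int\tilde{\mathcal F}\cdot\mathbf J\pm\int(C\cdot U)^\nabla, \tag{4}$$

*where $C\cdot U$ denotes the rigid action of $\mathfrak k$ on $U$ with parameter $C$.*

*Proof.* Let $S_{\rm top}$ be the first integral in (3). For unrestricted superfields, the AKSZ construction [10] gives

$$(s_{\rm top}+d)\tilde z=\widetilde{Qz},\qquad (S_{\rm top},S_{\rm top})=\pm\int\widetilde{\{H,H\}},$$

where $s_{\rm top}=(S_{\rm top},\cdot)$.

Our field space is the reduction by the commuting constraints that $\tilde q^i$ have no components of form degree below $|q^i|$. By (A0), the flux factors in every monomial of $Qq^i$ have total degree at least $|q^i|$. Hence $s_{\rm top}$ preserves the constraints, and both formulas descend. Taking components,

$$s_{\rm top}q=-Cq,\qquad s_{\rm top}\mathcal A=-\nabla C+\tilde{\mathcal F}_{(1)},\qquad s_{\rm top}C=-C^2+\tilde{\mathcal F}_{(0)},$$

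where the subscripts give form degrees.

Apart from the $\mathcal F$ terms, these are the Yang–Mills BRST transformations. The last term of (3) supplies the matching transformation of $\psi$, and its bracket with itself cancels its variation under $C\mapsto-C^2$. By covariance of $\nabla$, the resulting variation of $U^\nabla$ is $\pm(C\cdot U)^\nabla$. The $\mathcal F$ terms contribute $\pm\int\tilde{\mathcal F}\cdot\mathbf J$ by the chain rule. ∎

A polynomial of degree $j$ in the $\tilde q$ has no component of form degree below $j$. Thus (A1) kills the first term of (4), because $\{H,H\}$ has degree $n+1$. Condition (A2) kills the second, because $\mathbf J$ has form degree at least $n-1$. Invariance of $U$ kills the third. This proves the first half of Theorem 1.

## 4. Conservation laws of the free theory

Let $\mathcal I$ be the algebra of constant-coefficient forms that are polynomial in the jets of $q$ and $\psi$, modulo

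$$dq=0,\qquad d{*q}=0,\qquad E\psi=0$$

and the derivatives of these equations. Let $\mathcal B$ be the algebra of local forms in all the BV fields, with the free differential $D=s+d$.

Define $\tilde\pi$ by $D\tilde\lambda=\widetilde{Q_0\lambda}+\tilde\pi$. Then $D\tilde\pi=0$, and the lowest component of $\tilde\pi$ is $\pi=\pm{*q}$, of degree $n-|q|\ge n/2$. Let $\mathcal E=\mathbb R[q,\pi]$ be the free algebra on these symbols, and let $e:\mathcal E\to\mathcal I$ be evaluation.

### 4.1 Two reductions

Let $\tilde{\mathcal I}$ be the Koszul–Tate resolution of $\mathcal I$. It is generated by $dx$ and the jets of $\psi$, $\psi^*$ and the components of $\tilde q$ and $\tilde\pi$, with $\pi=\pm{*q}$. Its differential is determined by $D\tilde q=D\tilde\pi=0$, $s\psi=0$ and $s\psi^*=\pm E\psi$.

We extend $\mathcal I$ and $\tilde{\mathcal I}$ by finitely many generators, without derivatives, in two ways.

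- In $\mathcal I[u]$, set $Dm=Q_0m$ and $D\lambda=Q_0\lambda+\pi$.
- In $\mathcal I[c,c']$, set $Dc=q$ and $Dc'=\pi$, with one pair $(c,c')$ for each flux.

The second extension models a theory with both electric and magnetic potentials, as in [13]. For each flux, take forms $b,b'$ of degrees $|q|-1$ and $n-|q|-1$. Add their usual ghost towers to obtain $\tilde b,\tilde b'$. Add a single antifield $b^*$, of ghost number $-1$, with

$$sb^*=\pm{*db}-db'.$$

Let $\hat{\mathcal B}$ be the algebra of local forms in these fields and in $\psi,\psi^*$. Its essential property is that *every field has ghost number at least $-1$*.

**Lemma 3.** *There are quasi-isomorphisms*

$$\mathcal I[u]\leftarrow\tilde{\mathcal I}[u]\to\mathcal B,\qquad \mathcal I[c,c']\leftarrow\tilde{\mathcal I}[c,c']\to\hat{\mathcal B}.$$

*The first right-pointing map sends $u\mapsto\tilde u$. The second sends $c\mapsto\tilde b$ and $c'\mapsto\tilde b'+b^*$, and sends $\tilde q,\tilde\pi$ to the differentials of these.*

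*Proof.* This is the usual elimination of contractible pairs [3]. Filter by form degree. It then suffices to compare the $s$-cohomologies on linear functions of the generators. The complexes of linear functions of jets are dual to complexes of formal power series.

On power series, $\Box$ and $E$ are surjective. So every form is the sum of an exact and a coexact form. Consequently $(b,b')\mapsto\pm{*db}-db'$ is surjective, and the system $dq=j$, $d{*q}=j'$ is solvable for all closed $j,j'$.

With the Poincaré lemma and §2.1, this computes the linear cohomology. It consists of the on-shell jets of $q$ and $\psi$, together with one undifferentiated 0-form component for each potential. The potentials are $A$, $y$ and the type I variables $\lambda$ in the first chain, and $c,c'$ in the second. The maps identify these classes. ∎

### 4.2 The cohomology of $\mathcal I$

**Theorem 4.** *In positive order, the Lorentz-invariant cohomology of $(\mathcal I,d)$ has the following properties.*

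*(a) The map $\mathcal E_j\to H^j(\mathcal I)$ is bijective for $j\le n-2$ and injective for $j=n-1$. In order $\ge3$, it is bijective for $j=n-1$ and injective for $j=n$.*

*(b) In order two, $\kappa\mapsto J_\kappa$ identifies $\mathfrak k_\psi$ with a complement of $\mathcal E_{n-1}$ in $H^{n-1}(\mathcal I)$.*

*(c) If $\sum_iK^iJ_{\kappa_i}$ is exact in $\mathcal I$, with $\kappa_i\in\mathfrak k_\psi$, then every $\kappa_i$ is zero.*

For massless gauge fields and $j\le n-2$, part (a) is due to [7]. The proof below uses on-shell momentum rings, as in the operator counting of [14], and the acyclicity principle of Peskine and Szpiro [15].

*Proof.* We do not impose Lorentz invariance until the end of Step 2.

**Step 1. In order $N\ge1$, $H^j(\mathcal I[c,c'])$ vanishes for $j\le n-2$. If $N\ge3$, it also vanishes for $j=n-1$.**

By Lemma 3 we may work in $\hat{\mathcal B}$. Complexify and label the $N$ fields in each monomial. The order-$N$ part of $\hat{\mathcal B}$ is a direct summand of the resulting complex $\mathcal C$.

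This is a bounded complex of finite free modules over $R=\mathbb C[k_1,\dots,k_N]$, where $k_i\in\mathbb C^n$ differentiates the $i$-th field. It lies in degrees $\ge-N$.

Choose a nonzero polynomial $f$ such that $f(\Box)$ kills the linear $s$-cohomology. The complex is exact wherever some $f(k_i^2)\ne0$, because the $i$-th tensor factor is then exact. It is also exact wherever $\sum k_i\ne0$, because $[D,\partial/\partial dx^\mu]=\sum_ik_{i\mu}$. Passing to leading terms, the support of its cohomology has dimension at most that of

$$X_N=\{k_1^2=\dots=k_N^2=0,\quad k_1+\dots+k_N=0\}.$$

Clearly $\dim X_1=0$ and $\dim X_2=n-1$. For $N\ge3$ we claim that $\dim X_N\le N(n-1)-n$. There are three cases.

- Suppose all $k_i$ are nonzero and they are not all proportional. A relation among the differentials of the equations has the form $t_ik_i=w$ for all $i$. This forces $w=0$ and $t_i=0$, so the local dimension is $N(n-1)-n$.
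- The locus where all $k_i$ are nonzero and proportional has dimension at most $(n-2)+(N-1)$. This satisfies the bound because $N(n-2)\ge2n-3$.
- The locus where a given $k_i$ vanishes is a copy of $X_{N-1}$. By induction its dimension is at most $(N-1)(n-1)-n+1$, which satisfies the bound.

So the support $X$ has codimension at least $\ell$, where $\ell=n+N-1$ for $N\le2$ and $\ell=n+N$ for $N\ge3$.

The ring $R$ is Cohen–Macaulay, so its local cohomology $H^i_X(R)$ vanishes for $i<\ell$ [15]. Since $H(\mathcal C)$ is supported on $X$, the complex $\mathcal C$ is quasi-isomorphic to $\mathbf R\Gamma_X\mathcal C$. Therefore $H^j(\mathcal C)=0$ for $j<\ell-N$, as required.

**Step 2. Proof of (a).**

Let $\mathcal Z$ be the cone of $\mathcal E\otimes\Lambda[dx]\to\mathcal I$. It is acyclic in order zero. The algebra $\mathcal E[c,c']$ is acyclic in positive order, so the vanishing in Step 1 also holds for $\mathcal Z[c,c']$.

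Assume inductively that $\mathcal Z$ has no cohomology in degrees $\le n-2$ in orders below $N$. Filter the order-$N$ part of $\mathcal Z[c,c']/\mathcal Z$ by the number of factors $c,c'$. These have nonnegative degree, so this quotient has no cohomology in degrees $\le n-2$.

It follows that, in order $N$, $H^j(\mathcal Z)$ injects into $H^j(\mathcal Z[c,c'])$ for $j\le n-1$. Hence $H^j(\mathcal Z)=0$ for $j\le n-2$, and also for $j=n-1$ if $N\ge3$.

The only Lorentz invariants in $\Lambda[dx]$ have degrees $0$ and $n$. The long exact sequence of the cone now gives (a).

**Step 3. Proof of (b).**

By the first fundamental theorem of invariant theory, a Lorentz-covariant linear differential operator between forms is a polynomial in $d$ and $*$. On shell, the covariant forms linear in the fields are therefore spanned by:

- $q,*q$ for fluxes;
- $\phi,*\phi,d\phi,*d\phi$ for scalars;
- $\psi,*\psi$ for massive forms.

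Polarize a quadratic conserved current to a bilinear current $j$, and impose the field equations on its second argument only. We use the algebraic Poincaré lemma in the following form: a closed $(n-1)$-form that is linear in an unconstrained field is exact.

Suppose first that one argument is a flux $q$, and take it to be the first. Integrating by parts, and changing $j$ by terms that vanish on shell, we obtain

$$dj=\xi\,dq+\xi'\,d{*q}.$$

Here $\xi,\xi'$ are covariant forms of degree $\le n-2$, linear in the second argument. Taking the Euler–Lagrange derivative in $q$ gives $d\xi=\pm{*d\xi'}$. Both sides vanish:

- For a flux, all the listed forms are closed.
- For a scalar, the two sides are multiples of $d\phi$ and $*d\phi$, which have different degrees.
- For a massive form, $d\xi$ is closed and coclosed, while $\Box$ is invertible.

Thus $j$ is cohomologous to $\pm\xi q\pm\xi'{*q}$. By (a), each of $\xi,\xi'$ is an element of $e(\mathcal E)$ plus an exact form. So the class of $j$ comes from $\mathcal E$.

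Suppose next that both arguments $\psi,\psi'$ are matter. In the same way, $dj=\langle\xi,E\psi\rangle$ with $E\xi=0$. Hence $j$ is cohomologous to the Green current $\gamma(\xi,\psi)$, defined by

$$d\gamma(\xi,\psi)=\langle\xi,E\psi\rangle-\langle\psi,E\xi\rangle.$$

In the massive-form components of $\xi$, terms $d\phi'$ are excluded because a closed solution of the massive equations is zero. Terms $*\psi'$ are excluded by $d{*\xi}=0$. Therefore $\xi=\tau\psi'$ for a constant internal matrix $\tau$.

Choose a constant matrix $\hat\tau$ so that $E\tau-\hat\tau E$ contains no derivatives. This operator vanishes on shell, so it is zero. Put $\kappa=\frac12(\tau-\hat\tau^\dagger)$ and $\tau_+=\tau-\kappa$. Since $E$ is self-adjoint,

$$E\kappa=-\kappa^\dagger E,\qquad E\tau_+=\tau_+^\dagger E.$$

The second identity makes $\gamma(\tau_+\psi,\psi)$ closed off shell, hence exact. The first says that $\kappa\in\mathfrak k_\psi$, and $\gamma(\kappa\psi,\psi)$ is then cohomologous to a multiple of $J_\kappa$.

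Finally, a nonzero $\kappa$ acts nontrivially on solutions. The matter system has no gauge symmetry, so Noether's theorem [3] shows that $J_\kappa$ is nontrivial. It is independent of $\mathcal E$ because it contains only matter fields.

**Step 4. Proof of (c).**

Suppose $\sum K^iJ_{\kappa_i}=d\beta$. Let $c^i$ be the degree-zero generators with $Dc^i=K^i$. Then $\sum c^iJ_{\kappa_i}-\beta$ is a cocycle of degree $n-1$ and order three, so it is exact by Step 1.

Apply $\partial/\partial c^i$, and then set all fluxes and all $c,c'$ to zero. Both operations are chain maps. Thus $J_{\kappa_i}$ is exact in $\mathcal I$, and (b) gives $\kappa_i=0$. ∎

## 5. Vertices and obstructions

From now on all forms are Lorentz invariant.

Let $\mathfrak n$ be the kernel of $\mathcal E_n\to H^n(\mathcal I)$. By Theorem 4(a), it consists of quadratic polynomials. The flux equations are homogeneous in the number of derivatives, and $d$ adds a derivative. So $\mathfrak n$ is simply the kernel of $e$ in degree $n$.

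An element of $\mathfrak n$ has terms of the types $qq$, $\pi q$ and $\pi\pi$. The first and last involve only degree $n/2$. If the $\pi\pi$ term vanishes, parity separates the other two. Since $q^i{*q^j}$ is symmetric in $i,j$, we obtain:

$$\text{an element of }\mathfrak n\text{ with no }\pi\pi\text{ term equals }\pi\cdot\kappa q\text{ for some }\kappa\in\mathfrak k_q. \tag{5}$$

Choose a $\mathfrak k$-stable complement $V$ of $e(\mathcal E_n)$ in $H^n(\mathcal I)$, graded by order and containing the classes $K^iJ_\kappa$. Represent it equivariantly by off-shell $n$-forms, with each $K^iJ_\kappa$ representing its own class. These choices are possible by Theorem 4(c) and complete reducibility.

Let $Y$ be the sum of $V$, the span of the $J_\kappa$, and the span of $*d\phi$ for massless scalars. The last summand accounts for the remaining order-one classes in degree $n-1$, by the list in Step 3. Theorem 4 shows that $e(\mathcal E)\oplus Y\subset\mathcal I$ is a quasi-isomorphism.

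Put $\mathcal R=\mathbb R[q,\pi,\lambda,m]$, with differential

$$D=Q_0+D_1,\qquad D_1=\pi\cdot\partial/\partial\lambda.$$

Put $\mathcal N=(\mathfrak n\oplus\mathcal E_{>n})[u]$. The variables $q,\pi$ that occur in $Du$ have degree at least two, so they annihilate $Y$. Filtering by the number of factors $u$, we obtain a quasi-isomorphism

$$\mathcal R/\mathcal N\ \oplus\ Y[u]\ \hookrightarrow\ \mathcal I[u], \tag{6}$$

where the left side is a direct sum of complexes. On $Y[u]$ the differential only replaces a type II variable $\lambda$ by $\pm B$.

We need two facts about $\mathcal R$. First, $\mathcal R=\mathbb R[q,m]\otimes\mathbb R[\lambda,D\lambda]$, so

$$(\mathbb R[q,m],Q_0)\hookrightarrow(\mathcal R,D)\quad\text{is a quasi-isomorphism.} \tag{7}$$

Second, write $(F,G)=(\pi,q)$ in type I and $(F,G)=(q,\pi)$ in type II. Thus $F$ is the original field strength and $G$ is its dual. Then

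$$\mathcal R=\mathbb R[G,y]\otimes\mathbb R[A,DA]\otimes\mathbb R[\lambda,D\lambda].$$

Setting $A,DA,\lambda,D\lambda$ to zero defines a quasi-isomorphism

$$r:\mathcal R\to\mathbb R[G,y],\qquad rD=0,\qquad r(F)=0.$$

Write $\lambda\cdot v$ for the element $h$, linear in $\lambda$, with $\{h,q\}=v$. Call an element of $\mathcal P$ *simple* if it has the form $W(q,m)+\lambda\cdot v(q)$.

**Proposition 5.**

*(a) Every cocycle of $\mathcal I[u]$ of degree $n$ and order $N\ge3$ is cohomologous to*

$$h+\alpha^aJ_{\kappa_a}+U_N,\qquad h=W(q,m)+\lambda\cdot\big(v(q)-\alpha^a\kappa'_aq\big),$$

*where $Q_0h\in\mathbb R[q]$, $\kappa_a\in\mathfrak k_\psi$, $\kappa'_a\in\mathfrak k_q$ and $U_N\in V$. If $N\ge4$, then $\kappa_a=\kappa'_a=0$.*

*(b) Let $o\in\mathcal P$ and $\eta\in Y[u]$ have degree $n+1$ and order $N\ge4$. Suppose $o+\eta$ is exact in $\mathcal I[u]$. Then $\eta=0$, and $o+Q_0h\in\mathbb R[q]$ for some simple $h$. In particular, $o$ is independent of $\lambda$.*

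*Proof.* (a) In $Y[u]$, the cocycles of degree $n$ and order $\ge3$ are exactly the elements $\alpha^aJ_{\kappa_a}+U_N$.

A cocycle of $\mathcal R/\mathcal N$ is represented by some $w\in\mathcal R$ with

$$Dw=\Theta+\sum_bu^b\nu_b,\qquad \Theta\in\mathcal E_{n+1},\quad\nu_b\in\mathfrak n, \tag{8}$$

where $u^b$ runs over the variables $u$ of degree one. We show that the right side is at most linear in $\pi$.

Applying $D$ gives $\sum(Du^b)\nu_b=0$. If $u^b$ is a variable $\lambda$, it is of type II, and the coefficient of the corresponding $B$ gives $\nu_b=0$. If $u^b$ is a variable $A$, the terms quadratic in $\pi$ show that $\nu_b$ has no $\pi\pi$ term.

Applying $r$ to (8) gives $r(\Theta)=0$, and $r(\nu_b)=0$ whenever $u^b$ is a variable $y$. Every $\pi$ of degree $n/2$ is a $G$, so these $\nu_b$ also have no $\pi\pi$ term. Thus (5) applies to every $\nu_b$.

A monomial of $\Theta$ has degree $n+1$ and at least three factors. If two factors are $\pi$'s, it must be $K\pi\pi$, with both $\pi$'s of degree $n/2$. All three factors are then $G$'s, so $r(\Theta)=0$ excludes this monomial.

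Consequently

$$Dw=\Omega(q)+D_1h_1,\qquad h_1=\lambda\cdot\big(v(q)-\alpha^a\kappa'_aq\big).$$

Applying $D$ gives $D_1Q_0h_1=0$, so $Q_0h_1$ is independent of $\lambda$. Hence

$$D(w-h_1)=\Omega-Q_0h_1\in\mathbb R[q,m].$$

By (7), $w-h_1$ equals some $W\in\mathbb R[q,m]$ up to an exact term. Then $h=W+h_1$ satisfies $Q_0h=\Omega$. The terms containing $\kappa_a$ or $\kappa_a'$ have order three, so they are absent when $N\ge4$.

(b) We work in the left side of (6). The elements of $Y[u]$ of degree $n$ and order $\ge4$ lie in $V$ and are closed. So $\eta=0$.

In order $\ge4$ we have $\mathcal N_{n+1}=\mathcal E_{n+1}$. Thus $o=Dw+\Theta$ with $\Theta\in\mathcal E_{n+1}$. A monomial of degree $n+1$ with at least four factors contains at most one $\pi$. So $\Theta=\Omega(q)+D_1h_1$ with $h_1=\lambda\cdot v(q)$, and

$$o-\Omega+Q_0h_1=D(w+h_1).$$

The left side is closed and contains no $\pi$. It is therefore killed by $D_1$, and so lies in $\mathbb R[q,m]$. By (7) it equals $-Q_0W$ for some $W\in\mathbb R[q,m]$. Take $h=W+h_1$. ∎

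## 6. Every deformation has a normal form

Let $S$ be a deformation. We prove the following statement by induction on $N\ge3$.

**$(I_N)$** After a canonical transformation, $S$ agrees through order $N$ with some $S'=S[H,\mathcal A,U]$, where $H$ and $U$ have order at most $N$ and:

- (A0) holds, and (A1) holds through order $N$;
- $U_j\in V$ for $3\le j\le N$, and $\rho_aU_j=0$ for $j<N$;
- (A2) holds if $N\ge4$.

**The cubic order.** The term $S_3$ is an $s$-cocycle, and an $s$-exact term can be removed by a canonical transformation. The representatives in Proposition 5(a) lift to cocycles of $\tilde{\mathcal I}[u]$ on replacing $q$ by $\tilde q$ and $J$ by $\tilde J$. Their integrals are exactly the cubic terms of (3). This gives $(I_3)$, with $\sigma=0$.

We now make a normalization. The map that sends $(\sigma_i)$, with $\sigma_i\in\mathfrak k_q$, to the quadratic vector field $K^i\sigma_iq$ is injective. This is clear on fluxes of degree at least two. On the $K$'s it holds because a three-index tensor that is symmetric in one pair of indices and skew in another vanishes.

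Choose a $\mathfrak k$-stable complement of the image of this map. Also choose a $\mathfrak k$-stable complement of the span of the $K^iJ_\kappa$ in the cubic part of $V$. By moving terms into $K^i\sigma_i$, we arrange that

$$\text{the quadratic part }v_2\text{ of }v,\text{ and }U_3,\text{ lie in these complements.} \tag{9}$$

This changes neither $H$ nor the cubic action.

**The obstruction.** Assume $(I_N)$, and let $o$ be the order-$(N+1)$ part of $\frac12\{H,H\}$. By Lemma 2, the order-$(N+1)$ part of $\frac12(S',S')$ is the integral of the image of

$$\zeta=\pm\,o\ \pm\ \delta_{N,3}\,\mathcal F\cdot\tilde J\ \pm\ \alpha^a\rho_aU_N\quad\in\tilde{\mathcal I}[u]. \tag{10}$$

Here $\mathcal F$ is independent of $\lambda$. Indeed, the $\lambda$-dependent part of $H$ contains no variables $m$ other than the $\alpha^a$, and these Poisson commute because $n\ge4$. The linear part of $\mathcal F$ contains only fluxes. So, modulo polynomials in the fluxes,

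$$\mathcal F=\mathcal F_{\alpha\alpha}+\mathcal F_{\alpha K},$$

with the two terms bilinear in the indicated variables. From (A0),

$$Q^2q=v^2q\pm(\mathcal A\cdot v)q-\mathcal Fq, \tag{11}$$

where $v$ is regarded as a derivation of $\mathbb R[q]$ and the dot is the action of $\mathfrak k$ on vector fields.

Each term of (10) is $D$-closed. For the last two this follows from form degree and $D\tilde J=0$. For the first, we check $Q_0o$ and $D_1o$ separately.

- Let $\Omega\in\mathbb R[q]$ be the part of $\frac12\{H,H\}$ of order at most $N$. The Jacobi identity says that $Q_0o$ is the order-$(N+1)$ part of $-Q\Omega$. Its flux factors have total degree at least $n+1$, so it vanishes in $\tilde{\mathcal I}[u]$.
- The element $D_1o$ is a homogeneous part of $\sum\pm\pi_iQ^2q^i$. By (11), every term has form degree above $n$, except multiples of $\pi\cdot\kappa q$ with $\kappa\in\mathfrak k_q$. These also vanish.

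The master equation for $S$ says that the order-$(N+1)$ part of $(S',S')$ is $s$-exact. By Lemma 3, the image of $\zeta$ in $\mathcal I[u]$ is exact. Proposition 5(b) therefore applies.

**The case $N=3$.** The vanishing of the $Y[u]$ component gives

$$\mathcal F_{\alpha\alpha}\cdot J=0,\qquad \mathcal F_{\alpha K}\cdot J=\pm\alpha^a\rho_aU_3.$$

Since $o$ is independent of $\lambda$, the cubic part of (11) vanishes. Its $\alpha$-dependent terms give

$$\mathcal F_{\alpha\alpha}q=0,\qquad \mathcal F_{\alpha K}q=\pm\alpha^a(\rho_a\cdot v_2)q.$$

By (9), the two sides of each right-hand equation lie in complementary subspaces, so they vanish separately. Theorem 4(b),(c) and the injectivity noted before (9) now give $\mathcal F_{\alpha\alpha}=\mathcal F_{\alpha K}=0$. Hence (A2) holds, and $\rho_aU_3=0$.

**The case $N\ge4$.** The vanishing of the $Y[u]$ component says directly that $\rho_aU_N=0$.

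**Completing the step.** In either case, Proposition 5(b) supplies a simple $h$ of order $N+1$ with $o+Q_0h\in\mathbb R[q]$. Replace $H$ by $H+h$. Then (A1) holds through order $N+1$, and (A0) persists. Condition (A2) also persists, since $\mathcal F$ has degree two and so depends only on the terms of $H$ of order at most three.

By Lemma 2, the new $S'$ solves the master equation through order $N+1$. The order-$(N+1)$ part of $S-S'$ is therefore a cocycle. By Proposition 5(a), up to an exact term it equals

$$\int(\tilde h'+U_{N+1}),$$

with $h'$ simple, $Q_0h'\in\mathbb R[q]$ and $U_{N+1}\in V$. Add $h'$ to $H$ and $U_{N+1}$ to $U$. Remove the exact term by a canonical transformation whose generator has order $N+1$. This proves $(I_{N+1})$.

The generators have increasing order, so the transformations compose formally. The element $H$ has degree $n$ in variables of positive degree, so it receives no corrections beyond order $n$. In the limit, $(H,\mathcal A)$ is admissible and $U$ is $\mathfrak g$-invariant. This completes the proof of Theorem 1. ∎

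## 7. Consequences

### 7.1 The Noether procedure has finitely many obstructions

**Corollary 6.** *Suppose $S_2+\dots+S_N$ solves the master equation through order $N$, where $N\ge n+1$. Then $S_2+\dots+S_{N-1}$ extends to a deformation.*

*Proof.* The proof of $(I_N)$ uses the master equation only through order $N$. The bracket $\{H,H\}$ has degree $n+1$, hence order at most $n+1$. So $(H,\mathcal A)$ is already admissible. Discard $U_N$, apply the first half of Theorem 1, and undo the equivalence. ∎

### 7.2 Which Henneaux–Knaepen vertices extend

Suppose $M=0$ and all gauge fields have degree at least two. By [6], the first-order vertices other than the strictly invariant ones are the exterior polynomials $a^IP_I(F,G)$.

Give $\mathcal E=\mathbb R[F,G]$ the Poisson bracket of degree $-n$ in which $F^I$ and $G_I$ are conjugate. Fix its signs by requiring $\{D_1h,q\}=\{h,q\}$ for $h=\lambda\cdot v(q)$ of degree $n$.

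**Corollary 7.** *Every deformation of such a system has a normal form for which*

$$\Theta=\tfrac12\{H,H\}+D_1H\in\mathbb R[F,G]_{n+1}$$

*satisfies*

$$\Theta|_{F=0}=0,\qquad\{\Theta,\Theta\}=0. \tag{12}$$

*Every solution of (12) whose terms have order $\ge3$ arises in this way. In particular, a vertex $a^IP_I(F,G)$, homogeneous of order $\ge3$, is the leading interaction of a deformation if and only if*

$$\{F^IP_I,\,F^JP_J\}=0.$$

*Proof.* There are no variables $\alpha$. So in Section 6 we may take $\mathcal A=0$ and drop the requirement $U_j\in V$. Write $H=H_2+W+h$, with $h=\lambda\cdot v(q)$.

Call $W$ *reduced* if it lies in the ideal $(A)+(q_{\rm II})^2$, where $q_{\rm II}$ denotes the type II fluxes. The remaining monomials have the form $f(q_{\rm I},B)$ or $q_{\rm II}f(q_{\rm I},B)$, and are $Q_0$-closed. Those of the second kind are exact. Those of the first kind are cohomologous to elements of $\mathcal E_n$, and can be moved into $U$. We may therefore keep $W$ reduced throughout the induction.

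For reduced $W$, the map $r$ kills $Q_0W$, $\{W,W\}$, $\{h,W\}$ and $\{h,h\}$. Hence

$$r\big(\tfrac12\{H,H\}+D_1H\big)=r(Dh)=0. \tag{13}$$

This gives the first equation of (12). Write $\Theta=\Omega(q)+D_1h$. The second equation of (12) says that $v^2=0$ and $v\Omega=0$. These follow from $\frac12\{H,H\}=\Omega$ and the Jacobi identity.

Conversely, let $\Theta$ solve (12). As in Proposition 5(a), it has the form $\Omega(q)+D_1h$ with $h=\lambda\cdot v(q)$. For any reduced $W$, consider the error $\epsilon=\frac12\{H,H\}-\Omega$.

It lies in $\mathbb R[q,m]$ because $v^2=0$. It satisfies $r(\epsilon)=0$ by (13), and $Q\epsilon=-v\Omega=0$. Its lowest-order part is therefore $Q_0$-closed and killed by $r$, hence $Q_0$-exact. We can choose a reduced primitive and subtract it from $W$. Starting from $W=0$, finitely many such steps give $\epsilon=0$.

For the last statement, note that $D(a^IP_I)=F^IP_I$ in $\mathcal R$, where $a^I$ stands for $\lambda$ in type I and for $A$ in type II. Likewise, $D$ maps the leading interaction in $H$ to the leading term of $\Theta$. Two elements of $\mathcal R_n$ with the same differential differ by an exact term and an element of $\mathbb R[G]$, and the latter can be absorbed in $U$. Finally, the leading term of a solution of (12) is itself a solution. ∎

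For example, $\Theta=F_4^3$ gives the three-form interaction of eleven-dimensional supergravity. For $(n-2)$-forms and $\Theta=f_I{}^{JK}F^IG_JG_K$, equation (12) is the Jacobi identity of the Freedman–Townsend model.

A solution of (12) is a degree-$n$ symplectic dg manifold with the dg Lagrangian $\{F=0\}$. This is the topological input of the construction in [11]. Corollary 7 shows that every consistent interaction of these fields supplies such an input.

### 7.3 Four dimensions

Let $n=4$. Collect the massless vectors $A$, the 1-forms among the $y$, and the fluxes $K$ of the massless 2-forms into a 1-form $X$ with values in a vector space $\mathfrak w$. There is a flag

$$\mathfrak a=\{y=K=0\}\ \subset\ \mathfrak h=\{K=0\}\ \subset\ \mathfrak w.$$

The spaces $\mathfrak a$ and $\mathfrak w/\mathfrak h$ are Euclidean, and $\mathfrak k=\mathfrak{so}(\mathfrak a)\oplus\mathfrak{so}(\mathfrak w/\mathfrak h)\oplus\mathfrak k_\psi$. Let $F$ be the $\mathfrak a$-valued flux of degree two.

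**Corollary 8.** *Up to equivalence, the deformations in four dimensions are exactly those given by the following data.*

1. *A skew bracket on $\mathfrak w$ for which $\mathfrak a$ is an ideal and $\mathfrak h$ is a subalgebra, and whose Jacobiator lies in $\Lambda^3(\mathfrak w/\mathfrak h)^*\otimes\mathfrak a$.*
2. *A linear map $\mathcal A:\mathfrak w\to\mathfrak k$ such that, for $\xi\in\mathfrak h$, $\mathcal A(\xi)$ acts on $\mathfrak a$ and $\mathfrak w/\mathfrak h$ by $\operatorname{ad}\xi$, and $\mathcal A[\xi,x]=[\mathcal A\xi,\mathcal Ax]$ for all $x\in\mathfrak w$.*
3. *A polynomial $\mathcal W(X,F)$ of degree four and order $\ge3$, with $Q\mathcal W\in\mathbb R[K,F]$. Here*
$$QX=F-\tfrac12[X,X],\qquad QF=[F,X]-\tfrac12[[X,X],X].$$
4. *An $\mathcal A(\mathfrak h)$-invariant potential $U(K,F,\psi)$.*

*The Lagrangian is*

$$P\cdot\big(dX+\tfrac12[X,X]-F\big)+\mathcal W(X,F)+U^\nabla, \tag{14}$$

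*where $P$ is a $\mathfrak w^*$-valued 2-form.*

*Proof.* Let $P$ and $\lambda$ be the variables conjugate to $X$ and $F$. By degree counting and (A0), $H$ is affine in $(P,\lambda)$. Its linear part defines a derivation $Q$ of $\mathbb R[X,F]$, with $QX=F-\frac12[X,X]$ for some skew bracket. Its remaining part is $\mathcal W$.

Condition (A1) says that $Q^2=0$ on $\mathbb R[X,F]$ and that $Q\mathcal W\in\mathbb R[K,F]$. The equation $Q^2X=0$ is the stated formula for $QF$. It implies $Q^2F=0$, because $F=QX+\frac12[X,X]$.

The requirement that $QF$ be $\mathfrak a$-valued, together with (A0), gives item 1 and the first condition in item 2. The second condition in item 2 is (A2).

The Lagrangian of (3) is (14) plus $\lambda\cdot(dF-QF)$. Since $Q^2X=0$, the form $dF-QF$ is a combination of $dX-QX$ and its exterior derivative. A shift of $P$ therefore removes this term. ∎

Yang–Mills theory is the case $\mathfrak a=\mathfrak w$, and Freedman–Townsend theory is the case $\mathfrak h=0$. The massless theory of [1] has $\mathfrak h=\mathfrak a$ and $\mathfrak w$ a semidirect product. The opposite-parity coupling of [1] is a term $KAF$ in $\mathcal W$.

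### 7.4 Topological mass generation

**Corollary 9.** *Suppose $M$ is nondegenerate. In any dimension $n\ge4$, every deformation is equivalent to a topological AKSZ theory coupled to the matter $\psi$ only through a connection that is flat on shell. Locally, $\psi$ obeys the field equations of a Proca-type action $\int U(\psi,\partial\psi,\dots)$ with no gauge symmetry. Every such action occurs.*

*Proof.* There are no fluxes, so (A1) and (A2) read $\{H,H\}=0$ and $\mathcal F=0$. Varying the fields conjugate to $\alpha$ gives $d\alpha=Q\alpha$, and hence $d\mathcal A+\mathcal A^2=0$. In a local parallel frame, $\nabla=\partial$. For the last statement, take $H=0$ and $\mathcal A=0$. ∎

Thus the gauge symmetry of a topological mass term neither produces nor forbids any local interaction among the massive particles, compared with Proca theory. Unlike the no-go theorem of [9], this conclusion needs no power-counting hypothesis.

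## References

[1] S. C. Anco, *Gauge theories of Yang–Mills vector fields coupled to antisymmetric tensor fields*, J. Math. Phys. 44 (2003) 1006.

[2] G. Barnich and M. Henneaux, Phys. Lett. B311 (1993) 123, hep-th/9304057.

[3] G. Barnich, F. Brandt and M. Henneaux, Commun. Math. Phys. 174 (1995) 57, hep-th/9405109; *Local BRST cohomology in gauge theories*, Phys. Rep. 338 (2000) 439, hep-th/0002245.

[4] R. M. Wald, Phys. Rev. D33 (1986) 3613; G. Barnich, M. Henneaux and R. Tatar, Int. J. Mod. Phys. D3 (1994) 139.

[5] G. Barnich, N. Boulanger, M. Henneaux, B. Julia, V. Lekeu and A. Ranjbar, *Deformations of vector-scalar models*, arXiv:1712.08126.

[6] M. Henneaux and B. Knaepen, *All consistent interactions for exterior form gauge fields*, hep-th/9706119; *A theorem on first-order interaction vertices for free p-form gauge fields*, hep-th/9912052.

[7] M. Henneaux, B. Knaepen and C. Schomblond, *Characteristic cohomology of p-form gauge theories*, Commun. Math. Phys. 186 (1997) 137, hep-th/9606181.

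[8] S. C. Anco and J. Pohjanpelto, *Classification of local conservation laws of Maxwell's equations*, math-ph/0108017.

[9] M. Henneaux, V. E. R. Lemes, C. A. G. Sasaki, S. P. Sorella, O. S. Ventura and L. C. Q. Vilar, *A no-go theorem for the nonabelian topological mass mechanism in four dimensions*, hep-th/9707129.

[10] M. Alexandrov, M. Kontsevich, A. Schwarz and O. Zaboronsky, *The geometry of the master equation and topological quantum field theory*, hep-th/9502010.

[11] J. Pulmann, P. Ševera and F. Valach, *A non-abelian duality for (higher) gauge theories*, arXiv:1909.06151.

[12] A. S. Arvanitakis, L. Borsten, D. Kanakaris and H. Kim, *Homotopy Manin theories*, arXiv:2502.20251.

[13] E. Cremmer, B. Julia, H. Lü and C. N. Pope, Nucl. Phys. B535 (1998) 242.

[14] B. Henning, X. Lu, T. Melia and H. Murayama, *Operator bases, S-matrices, and their partition functions*, arXiv:1706.08520.

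[15] C. Peskine and L. Szpiro, Publ. Math. IHÉS 42 (1973) 47; W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.
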